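\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.8cm]{geometry}
\setlist[enumerate]{label=\rm(\arabic*)}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\renewcommand{\SS}{\mathcal S}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\kb}{{\bar k}}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Autz}{Aut^{\circ}}
\DeclareMathOperator{\Pic}{Pic}
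\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}

\title[Automorphisms of $\P^1$-bundles over a perfect field]{Automorphisms of $\P^1$-bundles over rational surfaces defined over a perfect field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an arbitrary perfect field, we classify the $\P^1$-bundles over smooth projective rational surfaces whose connected automorphism group is maximal, and the equivariant birational maps between them. This was known over algebraically closed fields of characteristic different from $2$. In characteristic $2$, a second family of Umemura bundles appears. Every connected automorphism group lies in a maximal one if and only if the field has no Galois extension of degree $6$, and we determine all the exceptions.
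\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aim and scope}
Let $k$ be a perfect field with algebraic closure $\kb$ and characteristic exponent $p$ (so $p=1$ in characteristic zero). Varieties, maps and groups are defined over $k$ unless stated otherwise, and \emph{rational} means rational over $k$. We consider Zariski locally trivial $\P^1$-bundles $\pi\colon X\to S$ over smooth projective rational surfaces. We write $\Autz(X)$ for the reduced neutral component of the automorphism group scheme of $X$.

When $k$ is algebraically closed of characteristic zero, Blanc, Fanelli and Terpereau \cite{BFT} listed the bundles for which $\Autz(X)$ is maximal, and showed that every $\Autz(X)$ lies in a maximal one. Blanc and Terpereau \cite{BT} did the same over algebraically closed fields of characteristic $p\ge3$, and left characteristic $2$ open.

We solve the problem over every perfect field. In characteristic $2$ there is a new family of maximal groups, and the links between Schwarzenberger bundles change. Over a non-closed field, a group can be maximal without being maximal over $\kb$, and a group can lie in no maximal one. Both happen exactly when $k$ has a Galois extension of degree $6$. We do not treat imperfect fields or non-reduced group schemes.

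\subsection{Summary of the classification}
The terminology is that of \cite[\S1.2]{BFT}.

\begin{definition}
A birational map $\varphi\colon X\rat X'$ between two $\P^1$-bundles is \emph{square} if it lies above a birational map $S\rat S'$. It is a \emph{birational map of $\P^1$-bundles} if it lies above the identity. It is \emph{equivariant} if $\varphi\Autz(X)\varphi^{-1}\subset\Autz(X')$.

The group $\Autz(X)$ is \emph{maximal} if this inclusion is an equality for every equivariant square birational map $\varphi$. In that case, $X$ is \emph{stiff} if every such $X'$ is square isomorphic to $X$, and \emph{superstiff} if every such $\varphi$ is a square isomorphism.
\end{definition}

For an integer $m\neq0$, let $\nu(m)$ be the largest power of $p$ dividing $m$. We extend $\nu$ multiplicatively to $\mathbb Q^*$ and put $\nu(0)=\infty$. The letter $q$ always denotes a power $p^e$ with $e\ge0$.

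The bundle $\P(E)$ parametrises the lines in $E$. On $\F_a$ we have the fibre $F$, the minimal section $s_{-a}$ and the line bundles $L_{b,d}=\O(bs_{-a}+dF)$. As in \cite{BFT}, we put
\[\FF_a^{b,c}=\P(L_{b,ab-c}\oplus\O)\to\F_a,\qquad \PP_b=\P(\O(b)\oplus\O)\to\P^2.\]
Let $\TT_q\to\P^2$ be the pull-back of $\P(T_{\P^2})$ by the map that raises the coordinates to the $q$-th power. For a quadratic extension $k'/k$ and $L\in\Pic(S_{k'})$, we write $\Res L$ for the direct image of $L$ on $S$, which has rank $2$.

\begin{definition}[Umemura bundles]\label{def:U}
The surface $\F_a\setminus s_{-a}$ is the quotient of $\A^1\times(\A^2\setminus\{0\})$ by $\G_m$, where the coordinates $y,z_0,z_1$ have weights $a,1,1$. Put
\[R=k[z_0,z_1],\qquad w=z_0z_1,\qquad M=R[1/w]\big/\big(R[1/z_0]+R[1/z_1]\big).\]
For $b\ge0$, the spaces $H^0(L_{b,d})$ and $H^1(L_{b,d})$ consist of the elements of $R[y]$ and of $M[y]$, respectively, which have weight $d$ and degree at most $b$ in $y$. For $\xi\in H^1(L_{b,d})$, let $\U_a^b(\xi)=\P(E)$, where $0\to L_{b,d}\to E\to\O\to0$ is the extension of class $\xi$.

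Let $a\ge1$ and $r\ge1$. Choose $c_1,\dots,c_r\in k^*$, integers $m_1>\dots>m_r\ge0$, and powers $q_i$ of $p$ such that $d=am_i-2q_i$ does not depend on $i$. Let $Q$ be the maximum of $1$ and of the numbers $q_i/\nu(m_i)$. The \emph{Umemura classes} are of two kinds.
\begin{itemize}
\item \emph{First kind:} $\xi=\sum c_i\,y^{m_i}w^{-q_i}$.
\item \emph{Second kind:} $\xi=\sum c_i\,(y^2+w^a)^{m_i/2}w^{-q_i}$. Here $p=2$, the $m_i$ are even, and $a=2(Q-Q')+1$ for a power $Q'$ of $2$ with $2\le Q'\le Q$.
\end{itemize}
An Umemura class is \emph{admissible} if $m_1\ge1$, if $Q\le a$, and if, when $a=1$, it is not a scalar multiple of some $(y/w)^q$.

When $a=1$, the surface $\F_1\setminus s_{-1}$ is the complement of a point in $\P^2$. We write $\V(\xi)\to\P^2$ for the unique $\P^1$-bundle that agrees there with $\U_1^b(\xi)$. It does not depend on $b$.
\end{definition}

For example, if $p=2$ and $a=5$, then $y^2w^{-8}+w^{-3}$ is admissible of the second kind, with $Q=4$ and $Q'=2$.

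\begin{definition}[Schwarzenberger bundles]\label{def:S}
Let $\kappa\colon\P^1\times\P^1\to\Sym^2\P^1=\P^2$ be the quotient map, and let $\Gamma$ be the image of the diagonal. It is a conic if $p\ne2$ and a line if $p=2$. Let $x_1,x_2$ be affine coordinates on the two factors. Take $m\ge1$ and $1\le j\le\nu(m)$, with $j$ odd if $p\neq2$.

At the generic point of $\Gamma$, the sheaf $\kappa_*\O(m,0)$ has basis $1,x_1$. Let $E_{m,j}$ be the subsheaf of sections whose germ at this point lies in the lattice with basis $1,(x_1-x_2)^{j-1}x_1$. The group $\PGL_2$ acts on $\SS_{m,j}=\P(E_{m,j})$ (Lemma~\ref{lem:path}). For a smooth conic $C$, we denote by $\SS^C_{m,j}\to\Sym^2C\simeq\P^2$ the twist of $\SS_{m,j}$ by the cocycle that defines $C$.
\end{definition}

\begin{definition}
A smooth projective rational surface $S$ is \emph{hexagonal} if $\dim\Autz(S)=2$ and $S$ has a birational morphism onto a del Pezzo surface of degree $6$ and Picard rank $1$. Then $\Autz(S)$ is a torus with an open orbit.
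\end{definition}

\begin{theoremA}\label{thm:A}
Let $X\to S$ be a $\P^1$-bundle over a smooth projective rational surface over a perfect field $k$. Then $\Autz(X)$ is maximal if and only if $X$ is square isomorphic to one of the following bundles:
\begin{enumerate}[label=$(\alph*)$]
\item $\FF_a^{b,c}\to\F_a$, with $a,b\ge0$ and $a\ne1$, where $a=0$, or $b=c=0$, or $-a<c<ab$;
\item $\PP_b\to\P^2$, with $b\ge0$;
\item $\U_a^b(\xi)\to\F_a$, with $a\ge1$, $\xi$ admissible and $b\ge m_1$;
\item $\SS^C_{m,j}\to\P^2$, where $m$ is not of the form $q$ or $2q$, and where $C=\P^1$ if $m$ is odd;
\item $\V(\xi)\to\P^2$, with $a=1$ and $\xi$ admissible;
\item $\TT_q\to\P^2$;
\item $\P(\O(b,b)\oplus\O)$ with $b\ge0$, or $\P(\Res\O(b,0))$ with $b\ge1$, over the quadric $\Res_{k'/k}\P^1$ given by a quadratic extension $k'/k$;
\item $S\times\P^1$ or $\P(\Res L)$ over a hexagonal surface $S$, where $k'/k$ is quadratic and $L\in\Pic(S_{k'})$ is non-trivial on the open orbit.
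\end{enumerate}
\end{theoremA}

\begin{theoremA}\label{thm:B}
Every equivariant square birational map from a bundle of Theorem~\ref{thm:A} is a composition of square isomorphisms, of the following maps, and of their inverses:
\begin{enumerate}
\item the elementary links $\FF_a^{b,c}\rat\FF_a^{b+1,c+a}$, for $a\ge2$ and $-a<c<ab$;
\item the elementary links $\U_a^b(\xi)\rat\U_a^{b+1}(\xi)$;
\item the maps $\U_1^b(\xi)\rat\V(\xi)$;
\item if $p\ne2$, the elementary links $\SS^C_{m,j}\rat\SS^C_{m,j+2}$ and a birational involution of $\SS^C_{m,1}$; if $p=2$, the elementary links $\SS^C_{m,j}\rat\SS^C_{m,j+1}$;
\item in family $(h)$, the pull-back along the blow-up of a closed point fixed by $\Autz(S)$, and the maps $\P(\Res L)\rat\P(\Res L(D))$, where the divisor $D$ on $S_{k'}$ does not meet the open orbit.
\end{enumerate}
The superstiff bundles are those of $(a)$ with $a=0$ or $b=c=0$, those of $(b)$, $(f)$ and $(g)$, and those of $(d)$ with $p=2$ and $m$ odd. The other stiff bundles are those of $(d)$ with $p\neq2$ and $\nu(m)=1$.
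\end{theoremA}

\begin{theoremA}\label{thm:C}
A $\P^1$-bundle $X\to S$ has no equivariant square birational map to a bundle with maximal group if and only if the following three conditions hold:
\begin{enumerate}
\item $S$ is hexagonal;
\item $\Autz(X)$ surjects onto $\Autz(S)$;
\item the unipotent radical of $\Autz(X)$ has dimension at least $2$.
\end{enumerate}
Such bundles exist if and only if $k$ has a Galois extension of degree $6$.
\end{theoremA}

So every $\Autz(X)$ lies in a maximal group when $k$ is algebraically closed, of any characteristic, or real closed. This fails over every finite field and every number field.

\subsection{Comparison with earlier classifications}
For $k=\kb$ of characteristic zero, we recover \cite[Theorems A and B]{BFT}. In the notation of that paper, $\U_a^b(y^n/w)=\U_a^{b,a(b-n)+2}$, $\V(y^n/w)=\V_n$, $\SS_{m,1}=\SS_{m-1}$ and $\TT_1=\SS_1$. The Umemura and Schwarzenberger bundles of characteristic zero go back to \cite{Ume} and \cite{Sch}.

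For $k=\kb$ and $p\ge3$, our theorems are those of \cite[\S1.2]{BT}. That paper already contains the classes of the first kind, the bundles $\TT_q$ and the generalised Schwarzenberger bundles in odd characteristic. For $p=2$, it treats $\F_a$ with $a$ even, decides maximality for classes of the first kind, and gives a bundle over $\F_1$ outside this family. The admissible classes of the second kind are new (see Remark~\ref{rem:new}), as is the family $(d)$ in characteristic $2$ with its links. Our proofs do not use \cite{BT}.

Terpereau and Zimmermann \cite{TZ} determined the maximal connected algebraic subgroups of the plane Cremona group over a perfect field. They also computed real forms of the complex bundles, among them the real members of $(d)$ and $(g)$. They ask whether a maximal group in dimension $3$ over $\mathbb R$ stays maximal over $\mathbb C$. Theorem~\ref{thm:A} answers the analogous question for $\P^1$-bundles over any perfect field: families $(a)$--$(g)$ stay maximal over $\kb$, and family $(h)$ does not.

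The way a group is enlarged by twisting with an invariant divisor, which gives Theorem~\ref{thm:C}, was used over algebraically closed fields by Fong and Zikas \cite{FZ} for non-rational bases, and by Koll\'ar \cite{Kol} in higher dimension.

\subsection{Overview of the proof}
As in \cite{BFT}, we pass to a minimal surface and study the group induced on it. When this group is solvable, an invariant section leads to a geometrically decomposable bundle (\S\ref{sec:prel}). Over $\F_a$, the remaining case amounts to finding the classes in $M[y]$ with non-solvable stabiliser (\S\ref{sec:Fa}). Over $\P^2$, the main point is to find the lattices along $\Gamma$ that are fixed by $\PGL_2$ (\S\ref{sec:P2}). Hexagonal surfaces are treated in \S\ref{sec:hex}. In \S\ref{sec:class} we compute the links and conclude.

\section{Preliminaries}\label{sec:prel}

\subsection{The action on the base}
We write $X=\P(E)$, $G=\Autz(X)$ and $K=k(S)$. By Blanchard's lemma \cite[Proposition~4.2.1]{BSU}, $G$ acts on $S$. Let $H\subset\Autz(S)$ be the image of this action and $N$ its kernel. Fixed points, orbits and invariant curves are taken over $\kb$.

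The Picard scheme of $S$ is \'etale and torsion-free. Hence each $g\in G(\kb)$ lifts to an isomorphism $g^*E\simeq E$, unique up to a scalar, and $N=\Aut(E)/\G_m$ as a group scheme. In particular $N$ is smooth and connected, and $G\simeq H$ if $N$ has a single point. The square automorphisms above $\Autz(S)$ preserve an ample class, so they form a group of finite type. Thus $H$ is the neutral component of the stabiliser in $\Autz(S)$ of the isomorphism class of $X$.

Equivariance can be tested on $\kb$-points. Indeed, the graphs of the conjugated automorphisms form a flat family over a dense open subset of $G$, so the resulting homomorphism $G\to\Autz(X')$ is algebraic. It is a closed immersion because $G$ acts faithfully.

\begin{lemma}\label{lem:N}
Up to twisting $E$, exactly one of the following holds.
\begin{enumerate}[label=\rm(\roman*)]
\item $E_\kb$ is indecomposable and $N$ is unipotent. If $N\ne1$, then $G$ preserves a rational section defined over $k$, and $N$ acts on its complement by a vector space of translations.
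\item $X=S\times\P^1$ and $N=\PGL_2$.
\item $E=L\oplus\O$ with $H^0(L^{-1})=0$. Then $N=H^0(L)\rtimes\G_m$, and $G$ preserves $\P(L)$.
\item $E=\Res L$ for a quadratic extension $k'/k$, where $L$ is not isomorphic to its conjugate $L^\sigma$. Then $N$ is a non-split torus of dimension $1$.
\end{enumerate}
In the last three cases, $H=\Autz(S)$.
\end{lemma}

\begin{proof}
If $E_\kb$ is indecomposable, its endomorphism algebra is local. The radical is a space of nilpotent $2\times2$ matrices, so its non-zero elements have the same kernel. This gives (i).

Otherwise, the Galois group permutes the classes of the two summands of $E_\kb$. Since $S$ has a rational point, a class fixed by $\mathrm{Gal}(\kb/k')$ is defined over $k'$. Moreover, two vector bundles that are isomorphic over $\kb$ are isomorphic over $k$. This gives (ii)--(iv). In case (iv), $L^\sigma\otimes L^{-1}$ and its inverse have degree $0$ with respect to an ample divisor of $S$, so they have no non-zero section. Finally, $\Autz(S)$ fixes the class of every line bundle.
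\end{proof}

\subsection{Descent and change of model}
Let $\eta\colon S\to S_0$ be a birational morphism of smooth projective surfaces. The descent lemma \cite[Lemma~2.3.2]{BFT}, which holds in every characteristic, states that the natural map $X\rat\P((\eta_*E)^{\vee\vee})$ is equivariant. This map is defined over $k$. In the other direction, $G$ acts on the pull-back of $X$ to the blow-up of a closed point fixed by $H$.

The base points of an equivariant birational map $S\rat S'$ are fixed by $H$. So if $H$ has no fixed point, such a map is a morphism, and it is an isomorphism when $S$ is minimal. By \cite{Isk1,Isk2}, a minimal rational surface is $\P^2$, or $\F_a$ with $a\ne1$, or a quadric $\Res_{k'/k}\P^1$, or a del Pezzo surface of degree $5$ or $6$ and Picard rank $1$.

A \emph{model} of $X$ is a birational map of $\P^1$-bundles $X\rat X'$, taken up to isomorphism of the target. For an irreducible curve $D\subset S_\kb$, the homothety classes of $\O_{S_\kb,D}$-lattices in the generic fibre of $E_\kb$ are the vertices of a tree \cite[II.1]{Ser}, which we call the \emph{tree at $D$}. An \emph{elementary link} replaces a vertex by a neighbour.

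\begin{lemma}\label{lem:tree}
The models of $X_\kb$ correspond bijectively to the choices of a vertex in each tree, equal to the class of the stalk of $E$ for almost all $D$. A Galois invariant choice gives a model over $k$. A connected subgroup $G_0\subset G$ acts on a model if and only if the vertices are changed only at $G_0$-invariant curves, and the new vertices are fixed by $G_0$.
\end{lemma}

\begin{proof}
A model is an identification, up to a scalar, of the generic fibre of a vector bundle $E'$ with that of $E$. On a smooth surface, reflexive sheaves are locally free, and they are determined by their stalks at the curves. Changing these stalks by homotheties twists $E'$ by a line bundle. This gives the bijection.

Each vertex has a unique representative that lies in the stalk of $E$ but not in its product with the maximal ideal. So a Galois invariant choice defines a subsheaf of $E$ over $k$. An element of $G_0$ is regular on the model if and only if it preserves the choice. In that case it permutes the finitely many curves where the vertex was changed, and connectedness gives the last claim.
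\end{proof}

\begin{remark}\label{rem:apartment}
Let $E_\kb=L_1\oplus L_2$. A lattice whose class is fixed by the diagonal torus of $N_\kb$ is the direct sum of its intersections with the two summands. So every model on which $G$ acts has the form $\P(L_1(D)\oplus L_2)$, where the divisor $D$ is $H$-invariant. If $L_1\simeq L_2$, then $X$ is the only such model, since $G$ also contains the exchange of the two summands.
\end{remark}

\subsection{Invariant sections}

\begin{lemma}\label{lem:split}
Assume that one of the following holds:
\begin{enumerate}
\item $H$ is solvable;
\item $H$ has no fixed point and preserves an ample curve, and $G$ preserves a rational section over $\kb$.
\end{enumerate}
Then $G$ acts on a geometrically decomposable model of $X$. If $G$ preserves a rational section over $k$, one can take $\P(L(nD)\oplus\O)$, for some line bundle $L$, some ample divisor $D$, and every large $n$.
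\end{lemma}

\begin{proof}
We may assume $X\ne S\times\P^1$. In case (1), $G$ is then solvable by Lemma~\ref{lem:N}. By Borel's theorem, it fixes a member of any non-empty complete linear system of degree $1$ on the fibres of $X_\kb$. So in both cases there is an invariant rational section over $\kb$.

\emph{Step 1: there is one over an extension $k'/k$ of degree at most $2$.} This is clear if there are at most two over $\kb$. If there are three, they define a $G$-invariant coordinate $v$ on the generic fibre, and $\kb(X)^G=\kb(S)^H(v)$. Hence $k(X)^G$ is the function field of a conic $C_0$ over $K_0=K^H$, and $X_K=C_0\times_{K_0}K$. In particular, $C_0$ has a $K$-point. It suffices to find a point of $C_0$ over $k'K_0$.

This is immediate if $K_0=k$ or $K_0=K$. As $K_0$ is algebraically closed in $K$, the only other case is that $K_0$ has transcendence degree $1$. The general orbits of $H$ are then curves, so the tori of $H$ have dimension at most $1$. If $H$ contains no non-trivial torus, it is split unipotent. Therefore $H$ contains $\G_m$ or $\G_a$ over some $k'$ of degree at most $2$. The field of invariants of this subgroup is $k'K_0$. By Rosenlicht's cross-section theorem \cite[Theorem~10]{Ros}, $k'K$ is purely transcendental over $k'K_0$. So $C_0$ has a point over $k'K_0$.

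\emph{Step 2: the section is not defined over $k$.} The section and its conjugate give line subsheaves $L,L^\sigma\subset E_{k'}$. Their direct sum is invariant and defined over $k$, and it gives the required model.

\emph{Step 3: the section is defined over $k$.} After twisting, we have an invariant exact sequence $0\to L\to E\to I_Z\to0$ with $Z$ finite. There is an invariant ample effective divisor $D$ containing $Z$. In case (1) this follows from Borel's theorem, and in case (2) $Z$ is empty. Adding its conjugates, we may take $D$ defined over $k$.

The sequence splits over the affine surface $W=S\setminus D$. There, $g\in G$ acts on the complement of the section by $v\mapsto\ell_g(v)+c_g$, where $\ell_g$ is a lift of $g$ to $L$ defined over all of $S$, and $c_g\in H^0(W,L)$. The $c_g$ form a regular section over $G\times W$, so they span a finite-dimensional space. This space lies in $H^0(S,L(nD))$ for all large $n$, and then $G$ acts on $\P(L(nD)\oplus\O)$.
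\end{proof}

\section{$\P^1$-bundles over Hirzebruch surfaces and quadrics}\label{sec:Fa}

\subsection{Bundles with no jumping fibre}
We first put the description of \cite[\S3.3]{BFT} in the form we need. Here $a=0$ is allowed.

\begin{lemma}\label{lem:ext}
An indecomposable bundle $X\to\F_a$ such that $H$ is transitive on the base of the ruling is isomorphic to some $\U_a^b(\xi)$ with $b\ge1$ and $\xi\ne0$. For every $X=\U_a^b(\xi)$ with $b\ge1$ and $\xi\ne0$, the following hold.
\begin{enumerate}
\item $G$ preserves the section $\P(L_{b,d})$, and $N=H^0(L_{b,d})$. The group $H$ is the neutral component of the stabiliser of the line spanned by $\xi$.
\item If $f\in H^0(L_{l,e})$ is non-zero and its divisor is $H$-invariant, then $G$ acts on the model $\U_a^{b+l}(f\xi)$.
\item If $\xi=fw^{-q}$ with $f\in H^0(L_{b,0})$, then the divisor of $f$ is $H$-invariant, and $G$ acts on a decomposable model.
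\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the ruling. By transitivity, we can twist $E$ so that it restricts to $\O\oplus\O(-b)$ on every fibre, with $b\ge0$. If $b=0$, then $E=\tau^*\tau_*E$ is decomposable. If $b\ge1$, then $\tau^*\tau_*E$ is a line subbundle, and a further twist gives the extension.

(1) The section is the union of the negative sections of the surfaces $\F_b$ above the fibres of $\tau$. So every isomorphism $g^*X\simeq X$ respects the extension, and one exists if and only if $g^*\xi$ is proportional to $\xi$. An element of $N$ has the form $v\mapsto cv+s$ with $c\xi=\xi$, so $c=1$.

(2) The new extension is the push-out along the $G$-equivariant inclusion $L_{b,d}\subset L_{b,d}(\operatorname{div}f)$.

(3) The line spanned by $w^{-q}\in H^1(L_{0,-2q})$ is stable under $\Autz(\F_a)$, by Lemma~\ref{lem:num}(1) below. Hence $H$ preserves the line spanned by $f$. The bundle $X_0=\U_a^0(w^{-q})$ is pulled back from $\P^1$, so it is decomposable. Each $h\in H$ lifts to the extension that defines $X_0$. By push-out, this lift induces an automorphism of $X$ above $h$. It is the only one, because $N=H^0(L_{b,-2q})=0$. So $G$ acts on $X_0$.
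\end{proof}

\subsection{Classes with non-solvable stabiliser}
Fix $a\ge1$ and $d\in\Z$, and let $R_a\subset R$ be the space of forms of degree $a$. The group $R_a\rtimes\GL_2$ surjects onto $\Aut(\F_a)$. An element $(g,t)$ acts on $M[y]$ through $g$ on $M$ and through $y\mapsto y+t$. Let $T_0\subset\SL_2$ be the diagonal torus, and put
\[\alpha=a/2,\qquad j(m)=\alpha m-d/2,\qquad I_q=(z_0^q,z_1^q).\]
The $T_0$-invariant classes of weight $d$ are spanned by the monomials $y^mw^{-j(m)}$ for which $j(m)$ is a positive integer. We call $m\ge0$ \emph{regular} if $j(m)$ is a power of $p$, and we then put $Q(m)=j(m)/\nu(m)$.

\begin{lemma}\label{lem:num}
\begin{enumerate}
\item The annihilator of $w^{-q}$ in $R$ is $I_q$. The $w^{-q}$ span $M^{\SL_2}$.
\item If $m<n$ are regular, then $Q(m)\le\max(Q(n),\nu(\alpha))$.
\item If $n$ is regular and $Q(n)\le\alpha$, then $y^nw^{-j(n)}$ is fixed by $R_a\rtimes\SL_2$.
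\item If $n$ is regular and $Q(n)>\alpha$, then $Q(m)\le Q(n)$ for all regular $m<n$, and there is no regular $m$ with $n-\nu(n)<m<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim is clear. An invariant is a combination of the $w^{-j}$, which have distinct degrees. The substitution $z_1\mapsto z_1+cz_0$ multiplies $w^{-j}$ by the series $(1+cz_0/z_1)^{-j}$. So $w^{-j}$ is fixed for all $c$ if and only if $(1+x)^{-j}\equiv1\pmod{x^j}$, that is, $\nu(j)=j$. The other root subgroup gives the same condition.

(2) We have $\alpha(n-m)=j(n)-j(m)$, a difference of distinct powers of $p$. Hence
\begin{equation}\label{eq:nu}
\nu(\alpha)\,\nu(n-m)=j(m).
\end{equation}
If $\nu(m)\ge\nu(n)$, then $Q(m)\le Q(n)$. Otherwise $\nu(m)=\nu(n-m)$, and $Q(m)=\nu(\alpha)$.

(3) Let $n>0$ and $P=\nu(n)$. Then $(y+t)^n=(y^P+t^P)^{n/P}$. The form $t^P$ has degree $aP\ge2j(n)$, so it lies in $I_{j(n)}$.

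(4) We have $\nu(\alpha)\le a<2Q(n)$. Both $\nu(\alpha)$ and $Q(n)$ lie in $p^\Z$, so $\nu(\alpha)\le Q(n)$, and the first claim follows from (2). It also follows that $Q(n)-\alpha$ is a positive multiple of $\nu(\alpha)/2$. Let $P=\nu(n)$ and $n-P<m<n$. Then $\nu(n-m)\le P/2$, so
\[j(m)>j(n-P)=P\,(Q(n)-\alpha)\ge\nu(\alpha)\,\nu(n-m).\]
By \eqref{eq:nu}, $m$ is not regular.
\end{proof}

When $p=2$, the element $(g,t)$ adds to $y^2+w^a$ the form
\[\theta(g,t)=t^2+(gw)^a+w^a.\]

\begin{lemma}\label{lem:two}
Let $p=2$, let $a$ be odd, and let $Q>\alpha$ be a power of $2$. The following are equivalent:
\begin{enumerate}
\item for each $g\in\SL_2(\kb)$, there is $t\in R_a\otimes\kb$ with $\theta(g,t)\in I_{2Q}$;
\item $Q'=Q-(a-1)/2$ is a power of $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $gw=w+\ell^2$ for some linear form $\ell$. With $e=(a-1)/2$, this gives
\[\theta(g,t)=\big(t+\ell\,(gw)^e\big)^2+w\,\big((gw)^e+w^e\big)^2.\]
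The first summand involves only even exponents, and it vanishes for a suitable $t$. The second involves only odd exponents. As $I_{2Q}$ is a monomial ideal, (1) holds if and only if $(gw)^e+w^e\in I_Q$ for all $g$. This says that $w^e\cdot w^{-Q}=w^{-Q'}$ is invariant. We conclude by Lemma~\ref{lem:num}(1).
\end{proof}

\begin{proposition}\label{prop:classes}
\begin{enumerate}
\item The stabiliser of an Umemura class in $R_a\rtimes\SL_2$ contains $T_0$ and surjects onto $\SL_2$. On $\kb$-points, it meets $R_a$ in $R_a\cap I_Q$.
\item Let $\xi\in M[y]$ be non-zero of weight $d$, and assume that the stabiliser of its line in $R_a\rtimes\GL_2$ surjects onto $\PGL_2$. Then a substitution $y\mapsto\lambda y+t$ defined over $k$ turns $\xi$ into an Umemura class.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Y=y$ for the first kind and $Y^2=y^2+w^a$ for the second. We use the following observation.
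\begin{itemize}
\item[$(*)$] Let $m$ be regular with $Q(m)\le Q$, and even for the second kind. If $t\in I_Q$ (first kind) or $\theta(g,t)\in I_{2Q}$ (second kind), then $(g,t)$ fixes $Y^mw^{-j(m)}$.
\end{itemize}
Indeed, for $m>0$, the element $(g,t)$ adds to $Y^{\nu(m)}$ an element of $I_{Q\nu(m)}\subset I_{j(m)}$.

(1) By $(*)$ and Lemma~\ref{lem:two}, the stabiliser contains $T_0$ and $R_a\cap I_Q$, and it surjects onto $\SL_2$. Let $t\in R_a$ fix the class; we show that $t\in I_Q$. The substitution $y^2\mapsto y^2+w^a$ commutes with $R_a$, so we may assume that the class is of the first kind.

Remove its leading term as long as that term satisfies $Q(m)\le\alpha$. The remainder is still fixed by $t$, by Lemma~\ref{lem:num}(3). If it is zero, then $Q\le\max(1,\alpha)$ and $R_a\subset I_Q$. Otherwise, let $n$ be its degree and $P=\nu(n)$. By Lemma~\ref{lem:num}(4), $Q(n)=Q$ and no exponent lies strictly between $n-P$ and $n$. The coefficient of $y^{n-P}$ then gives $t^Pw^{-j(n)}=0$, so $t\in I_Q$.

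(2) Let $H_1$ be the derived group of the reduced neutral component of the stabiliser. It fixes $\xi$, lies in $R_a\rtimes\SL_2$, and surjects onto $\SL_2$. The reduced preimage of $T_0$ in $H_1$ contains a maximal torus defined over $k$, which maps isomorphically onto $T_0$. As $H^1(T_0,R_a)=0$, we may conjugate by a $k$-point of $R_a$ and assume $T_0\subset H_1$. Then $\xi=\sum\gamma_my^mw^{-j(m)}$ with $\gamma_m\in k$.

The leading coefficient of a class fixed by $H_1$ is $\SL_2$-invariant. So the degree in $y$ of such a class is regular. As in (1), remove the leading term of $\xi$ as long as it satisfies $Q(m)\le\alpha$. If nothing remains, $\xi$ is of the first kind. Otherwise the remainder $\xi'$ is fixed by $H_1$, and its degree $n$ satisfies $Q:=Q(n)>\alpha$. Put $P=\nu(n)$ and $q=j(n)=QP$.

\emph{No exponent of $\xi'$ lies strictly between $n-P$ and $n$.} Suppose that $m$ is the largest one that does. Since $(y+t)^n$ is a polynomial in $y^P$, the coefficient of $y^m$ in $(g,t)\xi'$ is $\gamma_m\,g(w^{-j(m)})$. So $m$ is regular, against Lemma~\ref{lem:num}(4).

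\emph{The coefficient of $y^{n-P}$.} As $k$ is perfect, we can write $\gamma_{n-P}=(n/P)\gamma_n\lambda^P$ with $\lambda\in k$. Note that $j(n-P)=q-\alpha P$. If $a$ is even, we substitute $y-\lambda w^\alpha$ for $y$. This commutes with $T_0$, fixes the removed terms, and reduces us to $\lambda=0$. If $aP$ is odd, then $j(n-P)$ is not an integer, so $\lambda=0$. In the remaining case, where $\lambda\ne0$, we have $p=2$, $a$ is odd and $P$ is even. Then $d$ and all the exponents of $\xi$ are even, and we rescale $y$ so that $\lambda=1$.

Now compare the coefficients of $y^{n-P}$ in $(g,t)\xi'=\xi'$, for $(g,t)\in H_1$. If $\lambda=0$, we get $t^Pw^{-q}=0$, so $t\in I_Q$. If $\lambda=1$, we get $\theta(g,t)^{P/2}w^{-q}=0$, so $\theta(g,t)\in I_{2Q}$. Define $Y$ as for the first kind if $\lambda=0$, and as for the second kind if $\lambda=1$.

By $(*)$ and Lemma~\ref{lem:num}(4), $H_1$ fixes $Y^mw^{-j(m)}$ for every regular $m\le n$. Subtracting these in decreasing order of degree, we see that $\xi'$ is a combination of them. The terms removed earlier do not change when $y$ is replaced by $Y$, because $w^{\alpha\nu(m)}$ annihilates $w^{-j(m)}$ when $Q(m)\le\alpha$. So if $\lambda=0$, then $\xi$ is of the first kind.

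If $\lambda=1$, Lemma~\ref{lem:two} gives $a=2(Q-Q')+1$ for a power $Q'\le Q$ of $2$. If $Q'\ge2$, then $\xi$ is of the second kind. If $Q'=1$, then $w^a\cdot w^{-2Q}=w^{-1}$ is invariant, so $\theta(g,0)\in I_{2Q}$ for all $g$. Then $\xi$ is $\SL_2$-invariant, hence of the first kind.
\end{proof}

\begin{remark}\label{rem:new}
A bundle of the second kind is not square isomorphic to one of the first kind, even over $\kb$. Otherwise the stabiliser of its class $\xi$ would contain an $R_a$-conjugate of $\SL_2$. By conjugacy of maximal tori, we could take this conjugate to contain $T_0$. As $a$ is odd, $R_a^{T_0}=0$, so $\SL_2$ itself would fix $\xi$.

But $Q=Q(m_1)$ by Lemma~\ref{lem:num}(2). With $P=\nu(m_1)$, the coefficient of $y^{m_1-P}$ in $\xi$ is therefore $c_1w^{-P(2Q'-1)/2}$. It is not invariant, because $Q'\ge2$.
\end{remark}

\subsection{Reduction to decomposable and Umemura bundles}

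\begin{proposition}\label{prop:redFa}
Let $S$ be a Hirzebruch surface $\F_a$ or a quadric $\Res_{k'/k}\P^1$. Then $G$ acts on a model of $X$ which is either geometrically decomposable, or square isomorphic to $\U_a^b(\xi)$, where $a\ge1$ and $\xi$ is an Umemura class with $m_1\ge1$ and $Q\le a$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:split}, we may assume that $H$ is not solvable and that $X_\kb$ is indecomposable. Over $\kb$, the group $H$ then surjects onto the automorphism group of the base of some ruling, and Lemma~\ref{lem:ext} applies.

\emph{Case $S_\kb=\P^1\times\P^1$.} The elements of $H(\kb)$ that act trivially on the other factor form a normal subgroup of the simple group $\PGL_2(\kb)$.

If this subgroup is everything, then $\xi$ is $\SL_2$-invariant, so $\xi=fw^{-q}$ with $f\in H^0(L_{b,0})$. By Lemma~\ref{lem:ext}(3), $H$ is not transitive on the other factor. Hence the Galois group does not exchange the rulings, $S=\F_0$, and Lemma~\ref{lem:ext}(3) applies over $k$.

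If this subgroup is trivial, then $H$ has dimension $3$ and surjects onto both factors. A closed orbit is then a curve that dominates both factors, hence is ample. So Lemma~\ref{lem:split}(2) applies.

\emph{Case $S=\F_a$ with $a\ge1$.} By Proposition~\ref{prop:classes}, we may assume that $\xi$ is an Umemura class. If $m_1=0$, we apply Lemma~\ref{lem:ext}(3). It remains to treat the case $Q>a$, where $R_a\cap I_Q=0$.

The stabiliser $H_1$ of $\xi$ in $R_a\rtimes\SL_2$ then maps bijectively onto $\SL_2$. For the first kind, $H_1=\SL_2$, which preserves the curve $y=0$. For the second kind, $Q>a$ forces $Q'=Q$ and $a=1$. The forms $\theta(g,t)\in I_{2Q}$ given by Lemma~\ref{lem:two} have degree $2$, so they vanish, and $H_1$ preserves the curve $y^2+w=0$.

The group $H_1$ has a dense orbit on $\F_a$, since it is transitive on $\P^1$ and $T_0$ acts non-trivially on the fibre $z_0=0$. So it has finitely many invariant curves. Its image is normalised by the connected group $H$, which therefore preserves each of these curves.

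Choose $l\ge0$ such that $2q_1$ divides $m_1+l$. By Lemma~\ref{lem:ext}(2), $G$ acts on $\U_a^{b+l}(Y^l\xi)$. We have $q_1/\nu(m_1+l)\le\nu(\alpha)$, so Lemma~\ref{lem:num}(2) gives $q_i/\nu(m_i+l)\le\nu(\alpha)\le a$ for all $i$. For the second kind $\nu(\alpha)=\alpha$, so replacing $Y$ by $y$ does not change $Y^l\xi$. In both cases, $Y^l\xi$ is a class of the first kind with the required properties.
\end{proof}

\section{$\P^1$-bundles over $\P^2$}\label{sec:P2}

\subsection{Actions with no fixed point}
The following list is known (see \cite[\S3.4]{Lau} and \cite[Lemma~4.3.3]{BFT}). We give a proof that covers characteristic $2$.

\begin{lemma}\label{lem:sub}
Over $\kb$, a smooth connected subgroup $H\subset\PGL_3$ with no fixed point on $\P^2$ is conjugate to $\PGL_3$, to the affine group $\G_a^2\rtimes\GL_2$, to its subgroup $\G_a^2\rtimes\SL_2$, or to $\PGL_2$ acting on $\Sym^2\P^1=\P(R_2)$.
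\end{lemma}

\begin{proof}
If $H$ preserves no line, it acts irreducibly and is semisimple. In rank $2$, its roots are among those of $\PGL_3$, so $H=\PGL_3$. In rank $1$, it comes from a simple $\SL_2$-module of dimension $3$. By Steinberg's tensor product theorem \cite[II.3.17]{Jan}, this module is a Frobenius twist of $R_2$.

If $H$ preserves a line, then $H\subset\G_a^2\rtimes\GL_2$, and its linear part contains $\SL_2$. So $H$ contains either all the translations or none but the identity. Assume the latter. If the linear part were $\GL_2$, the radical of $H$ would be a group of homotheties, and $H$ would fix their centre.

Hence $H$ is the image of $\SL_2$ in a non-split extension of the trivial module by some $V=\langle z_0^q,z_1^q\rangle\subset R_q$. Since $H^1(\SL_2,R_q)=0$ \cite[II.4.13]{Jan}, we have $H^1(\SL_2,V)=(R_q/V)^{\SL_2}$. Considering the weight zero, we see that this space vanishes for odd $q$ and has dimension at most $1$ for even $q$. So $p=2$, and the extension is $\langle z_0^q,z_1^q,w^{q/2}\rangle$, a Frobenius twist of $R_2$.
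\end{proof}

\begin{lemma}\label{lem:P2}
Let $X\to\P^2$ be a $\P^1$-bundle such that $H$ has no fixed point. Then either $X$ is decomposable, or $N=1$ and one of the following holds:
\begin{enumerate}
\item $H=\PGL_3$ and $X\simeq\TT_q$;
\item $H$ preserves a line, and $G$ acts on the model $\PP_0$;
\item $H_\kb$ is $\PGL_2$ acting on $\Sym^2\P^1$.
\end{enumerate}
Moreover, $\Autz(\TT_q)=\PGL_3$.
\end{lemma}

\begin{proof}
Let $X$ be indecomposable; then so is $X_\kb$. If $N\ne1$, there is an invariant rational section. It is regular because $H$ has no fixed point. Then $E$ is an extension of line bundles on $\P^2$, so it splits. Hence $N=1$ and $G=H$.

If $H=\PGL_3$, then $X$ is determined by the action of the stabiliser $B$ of a point on the fibre above that point. This action has no fixed point, since $X_\kb$ has no section. So it factors through an isogeny from $B/\mathrm{Rad}(B)=\PGL_2$ onto $\PGL_2$, which is a power of the Frobenius morphism up to conjugation. Thus $X_\kb\simeq\TT_q$. The isomorphism is unique because $N=1$, so it is defined over $k$.

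If $H_\kb$ is one of the two affine groups, the invariant line is defined over $k$. The translations trivialise $X$ over its complement, and $H$ acts diagonally on $\A^2\times\P^1$. This gives (2). By Lemma~\ref{lem:sub}, the only other case is (3).

Finally, $\TT_q$ is homogeneous. It is indecomposable because $c_1^2-4c_2=-3q^2<0$, so its group is $\PGL_3$.
\end{proof}

\subsection{Schwarzenberger bundles}
We work over $\kb$ until Proposition~\ref{prop:redP2}. The involution $\sigma$ that exchanges the factors of $\P^1\times\P^1$ acts freely off the diagonal. So in every characteristic $\P^2\setminus\Gamma=\PGL_2/B_0$, where $B_0=\G_m\rtimes\Z/2$ is the normaliser of a maximal torus. Since $B_0$ is its own normaliser and all automorphisms of $\PGL_2$ are inner, $\PGL_2$ is its own normaliser in $\PGL_3$.

Suppose that the action of $\PGL_2$ lifts to a $\P^1$-bundle. Over $\P^2\setminus\Gamma$, the bundle is given by a homomorphism $\rho\colon B_0\to\PGL_2$. The restriction of $\rho$ to $\G_m$ is conjugate to $\tau\mapsto\mathrm{diag}(\tau^m,1)$ for a unique $m\ge0$, which we call the \emph{index}.

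If $m=0$, then $\rho$ factors through $\Z/2$ and has a fixed point, so there is an invariant rational section. If $m\ge1$, then $\rho$ sends the other component of $B_0$ to antidiagonal matrices. So $\rho$ has no fixed point, it is determined by $m$ up to conjugation, and its centraliser is $\{\mathrm{diag}(\pm1,1)\}$. In particular, two bundles of the same index $m\ge1$ are equivariantly birational over $\P^2$.

The bundle $\SS_{m,1}$ has index $m$. The bundle $\TT_q$ has index $2q$. The product $\PP_0$ has index $0$ or $q$, as $\PGL_2$ acts on the factor $\P^1$ trivially or through a power of the Frobenius morphism.

\begin{lemma}\label{lem:path}
Let $m\ge1$. The vertices of the tree of $\SS_{m,1}$ at $\Gamma$ that are fixed by $\PGL_2$ form a path. The corresponding models are, in order,
\[\begin{array}{ll}
\SS_{m,\nu(m)},\ \dots,\ \SS_{m,3},\ \SS_{m,1},\ \SS_{m,1},\ \SS_{m,3},\ \dots,\ \SS_{m,\nu(m)}&\text{if }p\ne2,\\[2pt]
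\SS_{m,1},\ \SS_{m,2},\ \dots,\ \SS_{m,\nu(m)}&\text{if }p=2.
\end{array}\]
If $p\neq2$, an equivariant birational involution reverses the path. For distinct $j$, the bundles $\SS_{m,j}$ are not equivariantly isomorphic over $\P^2$.
\end{lemma}

\begin{proof}
Put $K'=\kb(x_1,x_2)$, $K=K'^\sigma$ and $\varpi=x_1-x_2$. Let $A\subset K$ be the local ring at $\Gamma$, and let $A'=A\oplus Ax_1$ be the local ring at the diagonal. The generic fibre of $\kappa_*\O(m,0)$ is $K'$. The map $h\mapsto(h,\sigma h)$ identifies its extension of scalars to $K'$ with $K'^2$, and we use the coordinate $v=h/\sigma h$ on $\P^1(K')$.

An element $g\in\SL_2$ with bottom row $(\gamma,\delta)$ acts by $h\mapsto(\gamma x_1+\delta)^mg^*h$. So $g$ and the Galois involution act on $\P^1(K')$ by
\[v\mapsto u_g^m\,g^*v\quad\text{and}\quad v\mapsto1/\sigma(v),\qquad\text{where }u_g=1+\frac{\gamma\varpi}{\gamma x_2+\delta}.\]
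The vertices of the tree over $A'$ are the balls $B(v_0,j)=v_0+\varpi^jA'$. This ball corresponds to the lattice with basis $(v_0,1),(\varpi^j,0)$.

\emph{The fixed balls.} Every $B(0,j)$ is fixed by $\SL_2$. Let $B(v_0,j)$ be a fixed ball not containing $0$, and expand $v_0=\sum f_l(x_2)\varpi^l$. Upper triangular matrices have $u_g=1$. The translations show that $f_l$ is constant for $l<j$. The homotheties then show that $f_l=0$ for $0\ne l<j$. So the ball is $B(c,j)$ with $c\in\kb^*$ and $j\ge1$. Such a ball is fixed if and only if $u_g^m\equiv1\pmod{\varpi^j}$ for all $g$, that is, $j\le\nu(m)$.

The Galois involution sends $B(0,j)$ to $B(0,-j)$ and $B(c,j)$ to $B(1/c,j)$. So the balls fixed by both actions are $B(0,0)$ and the $B(\pm1,j)$ with $1\le j\le\nu(m)$.

\emph{The balls that come from $A$.} Extension of scalars embeds the tree over $A$ in the tree over $A'$, and multiplies distances by the ramification index. For $j$ as in Definition~\ref{def:S}, the lattice $\Lambda_j=A\oplus A\varpi^{j-1}x_1$ is sent to $B(1,j)$.

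If $p\ne2$, the ramification index is $2$, and $\varpi\Lambda_j$ is sent to $B(-1,j)$. The remaining fixed balls are at odd distance from $B(1,1)$, so they do not come from $A$. Multiplication by $\varpi$ is the equivariant involution $v\mapsto-v$, which reverses the path.

If $p=2$, then $\varpi\in K$, the ramification index is $1$, and only $B(0,0)$ remains. The involution $\sigma$ fixes $\varpi$ and acts trivially on the residue field of $A'$. So $h/\sigma h\equiv1\pmod\varpi$ for all $h\in K'^*$. Hence no two vectors proportional to vectors of the form $(h,\sigma h)$ give a basis of $A'^2$, and $B(0,0)$ does not come from $A$.

Finally, the centraliser of $\rho$ shows that $v\mapsto\pm v$ are the only equivariant birational self-maps over $\P^2$. This gives the last claim.
\end{proof}

\begin{remark}\label{rem:twist}
The twist $\SS^C_{m,j}$ is Zariski locally trivial if and only if $m$ is even or $C\simeq\P^1$. Indeed, $E_{m,j}$ is $\GL_2$-linearised, and the centre acts with weight $\pm m$. If $m$ is even, the product of $E_{m,j}$ with a power of the determinant is $\PGL_2$-linearised, so it has a twist by $C$. If $m$ is odd, the same holds for $E_{m,j}\otimes k^2$. The Brauer class of $\SS^C_{m,j}$ is then that of $C$, which vanishes over $k(\P^2)$ only when $C\simeq\P^1$.
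\end{remark}

\begin{proposition}\label{prop:redP2}
Let $X\to\P^2$ be a $\P^1$-bundle over $k$ such that $H$ has no fixed point. Then either $G$ acts on a model $\PP_b$ or $\TT_q$, or $X$ belongs to family $(d)$.
\end{proposition}

\begin{proof}
We may assume that we are in case (3) of Lemma~\ref{lem:P2}. Let $m$ be the index. If $m=0$, we apply Lemma~\ref{lem:split}(2).

Let $m\ge1$. By Lemmas~\ref{lem:tree} and~\ref{lem:path}, the models of $X_\kb$ on which $G$ acts form a path, with one vertex or an even number of vertices. The Galois group fixes the vertex of $X$, so it cannot reverse the path. Hence all these models are defined over $k$. If $m=q$ or $m=2q$, one of them is geometrically $\PP_0$ or $\TT_q$. It is then $\PP_0$ or $\TT_q$ over $k$, by Lemmas~\ref{lem:N} and~\ref{lem:P2}.

For the other values of $m$, we have $X_\kb\simeq\SS_{m,j}$. The group of square automorphisms of this bundle is $\PGL_2$, because $N=1$ and $H_\kb$ is its own normaliser. So $X\simeq\SS^C_{m,j}$ for some conic $C$, and Remark~\ref{rem:twist} concludes the proof.
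\end{proof}

\section{$\P^1$-bundles over hexagonal surfaces}\label{sec:hex}

\subsection{Hexagonal surfaces}
For a hexagonal surface $S$, we write $T=\Autz(S)$, and $\Omega\subset S$ for the open orbit.

\begin{lemma}\label{lem:hex}
\begin{enumerate}
\item The torus $T$ has no non-trivial character and no subtorus of dimension $1$ over $k$. Moreover, $\Omega\simeq T$ and $\Pic(\Omega)=0$.
\item If $S\rat S'$ is a $T$-equivariant birational map to a smooth projective surface, then $S'$ is hexagonal.
\item Hexagonal surfaces exist if and only if $k$ has a Galois extension of degree $6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $S$ is the del Pezzo surface. Over $\kb$ it is toric, and its boundary is the hexagon of $(-1)$-curves. A Galois orbit of these curves is an ample divisor, so it is the whole hexagon.

Identify the cocharacter lattice with $\Z[\zeta]$, where $\zeta$ is a primitive cube root of unity, so that the rays of the fan are spanned by the six units. The Galois group acts through a subgroup $\Delta$ of the dihedral group of order $12$, and $\Delta$ is transitive on the units. So $\Delta$ contains the multiplication by $\zeta$, which gives the claims on $T$.

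The hexagon has no $k$-point, so $\Omega$ has one and $\Omega\simeq T$. The group $\Pic(S)$ is generated by the anticanonical class, which is the class of the hexagon. So $\Pic(\Omega)=0$.

(2) Let $S'\to S''$ be a birational morphism onto a minimal surface. Then $S''_\kb$ is toric for $T$, and its fan is stable under $\Delta$. So the number of rays is divisible by $3$, and by the list of minimal surfaces it is $3$ or $6$. If it were $3$, the rays would be spanned by $v,\zeta v,\zeta^2v$, with $v,\zeta v$ a basis of $\Z[\zeta]$. Then $v$ would be a unit, whose orbit under $\Delta$ has six elements. So $S''$ is a del Pezzo surface of degree $6$ and Picard rank $1$, and $T\subset\Autz(S')\subset\Autz(S'')=T$.

(3) The group $\Delta$ has order $6$ or $12$, and in both cases it has a quotient of order $6$. Conversely, each of the two groups of order $6$ embeds in the dihedral group as a subgroup that is transitive on the units. Twisting the split toric del Pezzo surface accordingly gives a surface of Picard rank $1$ with a $k$-point. It is rational by \cite{Man}.
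\end{proof}

\begin{remark}
Both types of bundles in $(h)$ occur over every hexagonal surface. The hexagon consists of two triples of disjoint curves. Let $k'$ be the quadratic extension over which each triple is defined. Contracting one triple gives a morphism $S_{k'}\to\P^2_{k'}$, which identifies $\Omega_{k'}$ with the complement of an irreducible cubic. So $\Pic(\Omega_{k'})=\Z/3$.
\end{remark}

\subsection{Maximal groups and groups in no maximal one}

\begin{proposition}\label{prop:hex}
Let $X\to S$ be a $\P^1$-bundle over a hexagonal surface, with $H=T$. Let $U$ be the unipotent radical of $G$.
\begin{enumerate}
\item Let $X$ be in family $(h)$. Every equivariant square birational map from $X$ ends in family $(h)$, conjugates the two groups, and is a composition of square isomorphisms, of the maps of Theorem~\ref{thm:B}(5), and of their inverses.
\item If $X$ is not in family $(h)$ and $\dim U\le1$, then $G$ acts on the model $S\times\P^1$.
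\item If $\dim U\ge2$, no equivariant square birational map from $X$ ends at a bundle with maximal group.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X\rat X'=\P(E')$ be an equivariant square birational map, and let $N'$, $H'$ be the groups attached to $X'$. By Lemma~\ref{lem:hex}(2), $S'$ is hexagonal and $H'=T$.

(1) Resolve $S\rat S'$ by blowing up $T$-fixed points, and pull back both bundles. A pull-back along a birational morphism does not change the endomorphisms of a vector bundle. If $X=S\times\P^1$, the two pull-backs are isomorphic by Remark~\ref{rem:apartment}. So $N'=\PGL_2$ and $X'=S'\times\P^1$.

Let $X=\P(\Res L)$. Then $L\not\simeq L^\sigma$, since otherwise $L$ would be defined over $k$, hence trivial on $\Omega$. By Remark~\ref{rem:apartment}, the pull-back of $X'$ is geometrically $\P(L(D')\oplus L^\sigma)$, where $D'$ does not meet $\Omega$. Galois invariance means that $D'$ is defined over $k'$ and $D'^\sigma=-D'$. So $D'=D-D^\sigma$, where $D$ is the positive part of $D'$, and the pull-back of $X'$ is $\P(\Res L(D))$.

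As $L(D)$ is non-trivial on $\Omega_{k'}$, this bundle is in case (iv) of Lemma~\ref{lem:N}. Hence $N'=N$ and $E'=\Res L'$. The pull-back of $L'$ is $L(D)$ or its conjugate, up to a line bundle defined over $k$. So $L'$ is non-trivial on $\Omega_{k'}$, and $X'$ is in family $(h)$.

(2) We go through the cases of Lemma~\ref{lem:N}. In case (iv), $L=\O(D)$ with $D$ disjoint from $\Omega$, and we may twist $E$ so that $D$ is effective. Then $\Res\O\subset\Res L$ is $G$-invariant, and it gives the model $S\times\P^1$.

In cases (i) and (iii), write $G=U\rtimes T'$ with $T'$ a torus. We claim that there is a trivialisation $X|_\Omega=\Omega\times\P^1$ in which $T'$ acts on the second factor through a character, and $U$ acts by translations.

In case (iii), we trivialise $L$ on $\Omega$. The trivialising section has an invariant divisor, so it is semi-invariant. In case (i), $T'\simeq T$ acts simply transitively on $\Omega$, which gives a trivialisation where $T'$ acts trivially on $\P^1$. If $U\ne1$, the section fixed by $U$ is $T'$-invariant, hence constant, and we place it at infinity. This proves the claim.

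The translations form a $T$-stable subspace of $\O(\Omega)$ of dimension at most $1$. As $T$ has no non-trivial character over $k$, they are constant. So $G$ acts on $S\times\P^1$.

(3) The group $N'$ contains $U$, so $X'$ is in case (i) or (iii) of Lemma~\ref{lem:N}, and $\Autz(X')$ preserves a rational section over $k$. By Lemma~\ref{lem:split}, it acts on $\P(L(nD)\oplus\O)$ for all large $n$, with $D$ ample. The automorphism groups of these bundles have unbounded dimension. So $\Autz(X')$ is not maximal.
\end{proof}

\section{The classification}\label{sec:class}

\subsection{Links between decomposable bundles}

\begin{lemma}\label{lem:dec}
The bundles of $(b)$, $(f)$ and $(g)$, and those of $(a)$ with $a=0$ or $b=c=0$, are superstiff. For the other bundles of $(a)$, the equivariant square birational maps are given by Theorem~\ref{thm:B}(1), and they conjugate the groups. Every geometrically decomposable bundle over $\P^2$, over $\F_a$ or over a quadric $\Res_{k'/k}\P^1$ has an equivariant square birational map to a bundle of $(a)$, $(b)$ or $(g)$.
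\end{lemma}

\begin{proof}
For all these bundles, $H=\Autz(S)$. If $S_\kb$ is $\P^2$ or $\F_0$, then $H$ is transitive, so $X$ is superstiff by Lemma~\ref{lem:tree}. By Lemma~\ref{lem:N}, the geometrically decomposable bundles over these surfaces are those listed in $(a)$, $(b)$ and $(g)$. Those over $\F_1$ descend to some $\PP_b$.

Let $a\ge2$; the argument is then that of \cite[\S5]{BFT}. The group $H$ has no fixed point, and $s_{-a}$ is its only invariant curve. Every decomposable bundle is $X_b=\P(L_{b,d}\oplus\O)$ for some $b\in\Z$ and $d\ge0$. By Remark~\ref{rem:apartment}, the models on which $G$ acts are among the $X_{b'}$. The automorphisms of $L_{b,d}$ above $\Aut(\F_a)$ act on every $X_{b'}$, so it suffices to compare the groups $N$.

If $d=0$, then $N$ is $\PGL_2$ for $b=0$, and a Borel subgroup of it for $b\ne0$. So $X_0$ is superstiff, and every $X_b$ maps equivariantly to $X_0$.

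If $d>0$, then $N=\big(\bigoplus_{0\le m\le b}y^mR_{d-am}\big)\rtimes\G_m$. This group increases with $b$, and it takes its largest value exactly when $a(b+1)>d$. With $c=ab-d$, the conditions $d>0$ and $a(b+1)>d$ read $-a<c<ab$.
\end{proof}

\subsection{Links between Umemura bundles}

\begin{lemma}\label{lem:U}
Let $X=\U_a^b(\xi)$, where $\xi$ is an Umemura class with $m_1\ge1$ and $Q\le a$.
\begin{enumerate}
\item The models on which $G$ acts are the $\U_a^{b'}(\xi)$ with $b'\ge m_1$. All of them have group $G$.
\item Let $a=1$. If $\xi$ is a scalar multiple of $(y/w)^q$, then $\V(\xi)\simeq\TT_q$. Otherwise $\Autz(\V(\xi))=G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega=\F_a\setminus s_{-a}$. By Proposition~\ref{prop:classes}(1), $H$ is transitive on $\P^1$, and its radical contains $R_a\cap I_Q$. This space of forms is non-zero and $\SL_2$-stable, so it has no base point. Thus the radical is transitive on each fibre of $\Omega\to\P^1$, and $H$ is transitive on $\Omega$. By Lemma~\ref{lem:tree}, every model on which $G$ acts agrees with $X$ over $\Omega$.

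Over $\Omega$, the complement of the distinguished section is a torsor of class $\xi\in H^1(\Omega,\O(d))\subset M[y]$, so it is non-trivial. Another invariant rational section would be regular over $\Omega$ and disjoint from the first one there, and it would trivialise the torsor. So the invariant section is unique.

We claim that \emph{$G$ acts on no decomposable bundle, over $\F_a$ or over $\P^2$, that extends $X|_\Omega$.} In case (iii) of Lemma~\ref{lem:N}, the invariant section would have a trivial torsor as its complement.

In case (ii), $G$ acts on the factor $\P^1$, and the section is the graph of an equivariant morphism $u\colon\Omega\to\P^1$. The group $G$ has no fixed point on $\P^1$, since a fixed point would give an invariant section with trivial torsor. So $G$ surjects onto $\PGL_2$, and its radical acts trivially on $\P^1$. Then $u$ is constant on the fibres of $\Omega\to\P^1$, and the torsor is pulled back from $\P^1$. This contradicts $m_1\ge1$ and proves the claim.

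(1) Let $X'$ be a model on which $G$ acts. By the claim and Lemma~\ref{lem:ext}, $X'=\U_a^{b'}(\xi')$ with $b'\ge1$. The distinguished sections of $X$ and $X'$ correspond, so the two torsors over $\Omega$ are isomorphic. Hence $\xi'$ is proportional to $\xi$, and $b'\ge m_1$.

After rescaling, the map differs from the standard one by a translation by an element of weight $d$ of $R[y]$. As $d<am_1$, all these elements lie in $H^0(L_{b',d})$. So the model is the standard one. The same inequality and Lemma~\ref{lem:ext}(1) show that $N$ and $H$ do not depend on $b'\ge m_1$.

(2) Use $y,z_0,z_1$ as coordinates on $\P^2$, so that $\Omega$ is the complement of $o=[1:0:0]$. The bundle $T_{\P^2}(-1)$ is generated by sections $e,e_0,e_1$, with the relation $ye+z_0e_0+z_1e_1=0$. Over $\Omega$, the subbundle spanned by $e$ is invariant under the stabiliser of $o$. The local splittings $e_1/z_0$ and $-e_0/z_1$ differ by $-(y/w)e$. So the corresponding section of $\TT_q$ has class $\pm(y/w)^q$, which proves the first statement.

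If $\Autz(\V(\xi))$ fixes $o$, it acts on the pull-back of $\V(\xi)$ to $\F_1$. This pull-back is a model of $X$, so the group equals $G$ by (1). Otherwise the group is transitive on $\P^2$. By Lemma~\ref{lem:P2} and the claim, $\V(\xi)\simeq\TT_q$ for some $q$. The uniqueness of the invariant section then shows that $\xi$ is a multiple of $(y/w)^q$.
\end{proof}

\subsection{Links between Schwarzenberger bundles}

\begin{lemma}\label{lem:S}
A bundle $X=\SS^C_{m,j}$ of family $(d)$ has group $\Aut(C)$. The equivariant square birational maps from $X$ are given by Theorem~\ref{thm:B}(4). For distinct $j$, these bundles are not square isomorphic.
\end{lemma}

\begin{proof}
We first compute the group, over $\kb$. The group $H$ contains $\PGL_2$, so it has no fixed point. If we are not in case (3) of Lemma~\ref{lem:P2}, then $G$ acts on a model $\PP_b$ or $\TT_q$, which has the same index $m$ as $X$. The bundle $\PP_b$ with $b>0$ has an invariant section, hence index $0$. The bundle $\PP_0$ has index $0$ or $q$, and $\TT_q$ has index $2q$. These values of $m$ are excluded, so $G=\PGL_2$.

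Since $H$ has no fixed point and $\Gamma$ is its only invariant curve, the equivariant maps are those of Lemma~\ref{lem:path}. They are defined over the prime field and commute with $\PGL_2$, so they can be twisted by $C$.

Finally, a square isomorphism $\SS_{m,j}\to\SS_{m,j'}$ induces an element of the normaliser of $\PGL_2$ in $\PGL_3$, which is $\PGL_2$. So we may assume that it lies above the identity. It is then equivariant, because $N=1$, and $j=j'$ by Lemma~\ref{lem:path}.
\end{proof}

\subsection{Last step}

\begin{proof}[Proof of Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}]
\emph{Maps from the listed bundles.} We claim that every equivariant square birational map from a bundle of $(a)$--$(h)$ ends at a bundle of the list, conjugates the groups, and decomposes as in Theorem~\ref{thm:B}. For all families except $(c)$ and $(e)$, this is Lemma~\ref{lem:dec}, Lemma~\ref{lem:S} and Proposition~\ref{prop:hex}(1).

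For $(c)$, the group $H$ has no fixed point on $\F_a$. So the map between the bases is an isomorphism or the contraction $\F_1\to\P^2$. In the first case we apply Lemma~\ref{lem:U}(1). In the second case $H$ has no invariant curve on $\P^2$, so the target is $\V(\xi)$, and we apply Lemma~\ref{lem:U}(2). For $(e)$, we compose with $\U_1^b(\xi)\rat\V(\xi)$. This proves the claim, and in particular all the listed groups are maximal.

The links (1), (2), (3) and (5) of Theorem~\ref{thm:B} show that the bundles involved are not stiff, since one can change either the base or the integer $b$. By Lemmas~\ref{lem:path} and~\ref{lem:S}, a bundle of $(d)$ is stiff if and only if $\nu(m)=1$. It is superstiff if and only if the path has a single vertex, that is, $p=2$ and $m$ is odd.

\emph{Maps to the listed bundles.} Let $X\to S$ be arbitrary, and let $S\to S_0$ be a birational morphism onto a minimal surface.

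Suppose first that $S_0$ is a del Pezzo surface of degree $5$ or $6$ and Picard rank $1$. If $H\ne1$, the degree is $6$. Then $H=\Autz(S_0)$ by Lemma~\ref{lem:hex}(1), and $S$ is hexagonal. By Proposition~\ref{prop:hex}, $X$ maps equivariantly to family $(h)$ if $\dim U\le1$, and to no bundle with maximal group if $\dim U\ge2$. If $H=1$, we resolve any birational map $S\rat\P^2$, pull back, and descend to $\P^2$.

By the descent lemma, we may now assume that $S$ is $\P^2$, a Hirzebruch surface or a quadric. In the last two cases, Proposition~\ref{prop:redFa} and Lemmas~\ref{lem:dec} and~\ref{lem:U}(2) give an equivariant map to a bundle of the list.

Let $S=\P^2$. If $H$ is solvable, we apply Lemma~\ref{lem:split}. If $H$ has no fixed point, we apply Proposition~\ref{prop:redP2}. Otherwise $H$ has exactly one fixed point, because the stabiliser of two points is solvable. This point is defined over $k$, and blowing it up brings us back to $\F_1$.

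This proves the first part of Theorem~\ref{thm:C}. For the second part we use Lemma~\ref{lem:hex}(3). Over a del Pezzo surface $S$ of degree $6$ and Picard rank $1$, the bundle $\P(\omega_S^{-1}\oplus\O)$ satisfies the three conditions, since its unipotent radical has dimension $7$.

\emph{Conclusion.} Let $\Autz(X)$ be maximal. Then $X$ is not one of the exceptions of Theorem~\ref{thm:C}, so it has an equivariant square birational map to a bundle of the list. By maximality, the inverse map is equivariant too. The claim above then shows that $X$ is in the list.
\end{proof}

\end{document}
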